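\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}
\renewcommand{\O}{\mathcal O}
\newcommand{\n}{\mathfrak n}\newcommand{\m}{\mathfrak m}\newcommand{\p}{\mathfrak p}\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fd}{\mathfrak d}\newcommand{\ff}{\mathfrak f}\newcommand{\ft}{\mathfrak t}\newcommand{\fM}{\mathfrak M}
\newcommand{\bM}{\mathbf M}\newcommand{\bS}{\mathbf S}\newcommand{\bE}{\mathbf E}\newcommand{\bC}{\mathbf C}
\newcommand{\ba}{\mathbf a}\newcommand{\bn}{\mathbf n}\newcommand{\be}{\mathbf e}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}\newcommand{\cW}{\mathcal W}
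\newcommand{\tC}{\widetilde{\mathbf C}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\HT}{HT}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[The full Eisenstein congruence module]{On the congruence module of the full space of ordinary Hilbert Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ohta and Shih computed the congruence module between ordinary $\Lambda$-adic cusp forms and a single Eisenstein family. We determine the congruence module between the cusp forms and all Eisenstein families together, for every totally real field, prime, tame level and character. It is a direct sum of group rings modulo Stickelberger elements, divided by a lattice that records where two Eisenstein families meet in weight one. We deduce a formula for its characteristic ideal, and for that of the cuspidal Hecke algebra modulo the Eisenstein ideal. The proof has two parts. We find all integral $\Lambda$-adic Eisenstein series by means of local integrals, and we construct forms with prescribed constant terms by applying the Hodge--Tate map to modular symbols.
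\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Suppose that $0\to A\to B\xrightarrow{\pi}C\to0$ is an exact sequence of torsion-free modules over a domain, and that a section $s$ of $\pi$ is given over the fraction field $Q$. The \emph{congruence module} $C/\pi(B\cap s(C\otimes Q))$ measures how far $s$ is from being integral. Our subject is the sequence
\begin{equation}\label{fund}
0\to\bS\to\bM\xrightarrow{C_0}\bC\to0,
\end{equation}
in which $\bM$ and $\bS$ are the modules of ordinary $\Lambda$-adic Hilbert modular forms and cusp forms of a given tame level $\n$ and character, and $C_0$ takes constant terms. Eisenstein series provide the section. If $\bE\subset\bM$ is the submodule of Eisenstein series, the congruence module is
$$\cC=\bM/(\bS\oplus\bE).$$

Extending work of Ohta \cite{Oh2} over $\Q$, Shih \cite[Theorem 1.1]{Shih} showed over a totally real field $F$ that certain localizations of $\cC$ are isomorphic to $\Lambda/(A)$, with $A$ a $p$-adic $L$-function. He assumes that $p$ is odd, unramified in $F$ and prime to $\phi(N\n)h_F$, that the Eisenstein family is new at $\n$, and that it is not exceptional. Besides giving the exactness of \eqref{fund}, these assumptions serve to isolate one Eisenstein family from all the others. In general the families are congruent to one another in three ways: through characters of $p$-power order, through oldforms, and at trivial zeros in weight one. We compute the whole of $\cC$ with none of these assumptions.

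The statement requires the following notation.
\begin{itemize}
\item $F$ is a totally real field of degree $d$, $p$ is any prime, and $\n$ is an ideal prime to $p$. $G$ is the narrow ray class group modulo $\n$. Characters are taken to be primitive, and $\ff(\cdot)$ is the prime-to-$p$ part of the conductor.
\item $\chi$ is a totally even ray class character with $\ff(\chi)\mid\n$. $\O$ is the ring of integers of a finite extension of $\Q_p$ containing the values of $\chi$, those of the characters of $G$, and the $N\n$-th roots of unity.
\item $F^{\rm cyc}$ is the cyclotomic $\Z_p$-extension, and $\gamma_0$ is a topological generator of its Galois group. A finite order character of this group is said to be \emph{of type W}. We write the cyclotomic character as $\epsilon=\omega\langle\epsilon\rangle$, with $\omega$ the Teichm\"uller character, and put $u=\langle\epsilon\rangle(\gamma_0)$.
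\item $\Lambda=\O[[\Gal(F^{\rm cyc}/F)]]$ has fraction field $Q$, and $\cR=\Lambda[G]$. The character of $\bM$ is $\kappa$, the product of $\chi$ and the tautological $\Lambda^\times$-valued character.
\item For a character $\eta$ of $G$, $\cE_\eta$ is the Eisenstein family with coefficients
$$C(\m,\cE_\eta)=\sum_{\mathfrak r\mathfrak s=\m,\ (\mathfrak r,p)=1}\kappa\eta^{-1}(\mathfrak r)\,N\mathfrak r\,\eta(\mathfrak s).$$
The Deligne--Ribet function $\cL(\eta)\in Q$ has value $2^{-d}L^{(p)}(1-k,\chi\eta^{-2}\omega^{2-k}\rho)$ at $\gamma_0=\rho(\gamma_0)u^{k-2}$, for $k\ge1$ and $\rho$ of type W. A superscript on $L$ indicates omitted Euler factors.
\item For $\fb\mid\n$, $X_\fb$ is the set of $\eta$ with $\ff(\eta)\mid\fb$ and $\ff(\chi\eta^{-1})\mid\n/\fb$, and $\cR_\fb$ is the image of $\cR$ in $\prod_{\eta\in X_\fb}\Lambda$. The Stickelberger element $\Theta_\fb\in\cR_\fb\otimes Q$ is given by
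$$\eta(\Theta_\fb)=\cL(\eta)\prod_{\q\mid\fb}\bigl(1-\kappa\eta^{-2}(\q)N\q^2\bigr).$$
$A_\fb(\eta)\in\Lambda$ is the numerator of $\eta(\Theta_\fb)$, and $m(\eta)$ is the number of $\fb$ with $\eta\in X_\fb$.
\item A pair $\{\eta,\eta'\}$ of characters of $G$ is \emph{exceptional} if $\eta(\p)=\eta'(\p)$ for all $\p\mid p$ and $\eta\eta'=\chi\omega\rho$ with $\rho$ of type W. Then $\eta\ne\eta'$ by parity, and $m(\eta)=m(\eta')$. We put $P_{\eta,\eta'}=u\gamma_0-\rho(\gamma_0)\in\Lambda$.
\end{itemize}

\begin{thm}\label{main}
For all $F$, $p$, $\n$ and $\chi$, \eqref{fund} is an exact sequence of free $\Lambda$-modules. Its congruence module lies in an exact sequence
$$0\to\cW\to\bigoplus_{\fb\mid\n}\cR_\fb/(\cR_\fb\cap\Theta_\fb\cR_\fb)\to\cC\to0,$$
where $\cW$ is free of finite rank over $\O$ and
$$\cW[1/p]\cong\bigoplus_{\{\eta,\eta'\}\ \mathrm{exceptional}}\bigl(\Lambda[1/p]/(P_{\eta,\eta'})\bigr)^{m(\eta)}.$$
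The sequence is equivariant for the Hecke operators at the primes not dividing $\n$, where $T(\q)$ and $U(\p)$ act on the middle term as $[\q]+\kappa(\q)N\q[\q]^{-1}$ and $[\p]$.
\end{thm}

The submodule $\cW$ is described exactly by Proposition~\ref{lattice} and \eqref{exact}. The theorem gives a $\Lambda$-adic analogue, over totally real fields, of the cuspidal class number formulas of Kubert and Lang \cite{KL}. It includes the $\mu$-invariant.

\begin{cor}\label{char}
The characteristic ideal of $\cC$ is generated by
$$\prod_{\fb\mid\n}\ \prod_{\eta\in X_\fb}A_\fb(\eta)\ \Big/\prod_{\{\eta,\eta'\}\ \mathrm{exceptional}}P_{\eta,\eta'}^{\,m(\eta)}.$$
\end{cor}

Part (1) of the next corollary is the situation studied by Shih. Part (2) is the simplest case that his hypotheses exclude.

\begin{cor}\label{simple}
Let $p$ be odd, unramified in $F$, and prime to the orders of $G$ and $\chi$. Let $\eta\in X_\fb$ satisfy $m(\eta)=1$, put $A=A_\fb(\eta)$, and let $\fM$ be the maximal ideal of the Hecke algebra attached to $\cE_\eta$.
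\begin{enumerate}
\item If $\eta$ lies in no exceptional pair, then $\cC_\fM\cong\Lambda/(A)$.
\item If $\{\eta,\eta'\}$ is exceptional, then $\cC_\fM\cong\Lambda^2/\langle(A,0),(A/P,A'/P)\rangle$. Here $P=P_{\eta,\eta'}$, and $A'$ is attached to $\eta'$ as $A$ is to $\eta$.
\end{enumerate}
\end{cor}

The other half of Shih's theorem concerns Hecke algebras. Let $\cH$ and $h$ be the $\Lambda$-algebras generated by all Hecke operators on $\bM$ and on $\bS$. Let $\mathcal I\subset\cH$ be the annihilator of $\bE$, and let $I$ be its image in $h$. Then $h/I$ is the congruence module of $0\to\mathcal I\to\cH\to\cH/\mathcal I\to0$. Writing $\cF_{\rm cusp}\in\bS\otimes Q$ for the cuspidal part of $\cF\in\bM$, we define
$$\Psi:h/I\to\Hom_\Lambda(\cC,Q/\Lambda),\qquad \Psi(t)(\cF)=C(1,t\cF_{\rm cusp}).$$
Let $X^W$ be the set of $\eta\in X_1$ for which $\xi=\chi\eta^{-2}\omega^2$ is of type W. For such $\eta$ put $P_\eta=\xi(\gamma_0)u^2\gamma_0-1$.

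\begin{thm}\label{hecke}
The cokernel of $\Psi$ is finite. Its kernel is supported on the maximal ideals that, for some $\eta\in X_1$, contain $T(\q)-\eta(\q)(1+N\q^{-1})$ for all $\q\nmid\n p$. Moreover,
$$\mathrm{char}_\Lambda(h/I)=\mathrm{char}_\Lambda(\cC)\cdot\begin{cases}1&\text{if Leopoldt's conjecture holds for $(F,p)$,}\\ \prod_{\eta\in X^W}P_\eta&\text{otherwise.}\end{cases}$$
\end{thm}

In general we determine the kernel and cokernel of $\Psi$ only up to finite modules.

Most earlier work treats one Eisenstein family at a time. Over $\Q$ this is so for Emerton \cite{Em}, Ohta \cite{Oh2} and Lafferty \cite{Laf}. Sharifi \cite{Sha} describes the Eisenstein quotient for one series with group ring coefficients. Shih relaxes some of his assumptions in \cite[\S6]{Shih}, at the cost of replacing $\bC$ by a submodule of rank one. Betina, Dimitrov and Shih \cite[Theorem B]{BDS} find the congruence ideal of one family for any odd $p$, after inverting $p$. The meeting of two families over $\Q$ was analyzed by Betina, Dimitrov and Pozzi \cite{BDP}, locally at the weight one point. See also Maksoud \cite{Mak} on Hecke algebras at exceptional primes.

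\subsection{Ideas of the proof}
Eigenforms need not span $\bE$, so it is not enough to know their constant terms. We proceed in the opposite direction. Given $\phi\in\bC$, we express the Fourier coefficients of the Eisenstein series with constant term $\Theta\phi$ as a Fourier transform of $\phi$, by a formula with coefficients in $\cR$. Fourier inversion in characteristics $0$ and $p$ then shows that these series span all integral Eisenstein series, except at the primes $P_{\eta,\eta'}$. There one must add the quotients $(\cE_\eta-\cE_{\eta'})/P_{\eta,\eta'}$, familiar from \cite{BDP}. Our Euler factors are of the kind used for smoothing by Dasgupta and Kakde \cite{DK2}.

The surjectivity of $C_0$ is deduced in \cite{Shih} from a control theorem for odd unramified $p$. Silliman \cite{Sil} proves it at finite level in large weight. We prove it directly in weight two. A suitable modular symbol gives a cohomology class with the required residues, and the Hodge--Tate map turns this class into an integral modular form. This is in the spirit of Ohta's Eichler--Shimura map \cite{Oh1}.

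\subsection{Outline}
Section~\ref{s2} sets up modular forms and cusps. The local integrals are computed in Section~\ref{s3} and are used in Section~\ref{s4} to find the integral $\Lambda$-adic Eisenstein series. Section~\ref{s5} proves that $C_0$ is surjective. The results above are deduced in Section~\ref{s6}.

\subsection{Notation}
We fix an isomorphism $\C\cong\C_p$ and a uniformizer $\varpi$ of $\O$. The finite adeles of $F$ are $\A=F_p\times\A^p$, with absolute value $|\cdot|$, and $\delta\in\A^\times$ generates the different. A finite place $v$ has uniformizer $\varpi_v$ and norm $q_v$. Ray class characters are viewed as characters of $\A^\times$ and of the Galois group, with $\varpi_v$ corresponding to the arithmetic Frobenius. The character $\be$ of $\A$ is defined by $\be(\delta x)=e^{2\pi i\Tr x}$ for $x\in F$; it has conductor $\widehat\O_F$. Haar measure gives $\O_v$ volume $1$. We write $\ba(y)=\sm y001$, $\bn(x)=\sm1x01$ and $w=\sm0{-1}10$. The upper triangular subgroup of $\GL_2$ is $B$, and the upper half plane is $\mathbf H$.

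\section{Hilbert modular forms}\label{s2}

\subsection{Adelic forms of weight two}
A form of weight two and level $K\subset\GL_2(\A)$ is a family $f=(f_g)_{g\in\GL_2(\A)}$ of holomorphic $d$-forms on $\mathbf H^d$ such that $\gamma^*f_{\gamma gk}=f_g$ for $\gamma\in\GL_2(F)^+$ and $k\in K$, with expansions
$$f_g=\Bigl(c_0(f,g)+\sum_{\nu\gg0}c_\nu(f,g)e^{2\pi i\Tr\nu z}\Bigr)\frac{dz_1\wedge\dots\wedge dz_d}{\sqrt{\mathrm{disc}\,F}}.$$
The group $\GL_2(\A)$ acts by right translation. Put $C(y,f)=|y/\delta|^{-1}c_1(f,\ba(y/\delta))$ for $y\in\A^\times$. Then
\begin{equation}\label{whit}
C(y,f)=|y|^{-1}C(1,\ba(y)f),\qquad C(1,\bn(x)f)=\be(-x)C(1,f).
\end{equation}
At level $K_1(\n p^r)$, the number $C(y,f)$ depends only on the ideal $\m=y\O_F$, and $C(\m,f)=C(1,T(\m)f)$. These numbers and the constant terms $|y|^{-1}c_0(f,\ba(y))$ are the \emph{Fourier coefficients} of $f$. Up to a common factor they are those of \cite[\S2]{Shim}.

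Put $K_r=\A^\times K_0(\n p^r)$, and let $K^p$ be its prime-to-$p$ part. A totally even character of conductor dividing $\n p^r$ extends to $K_r$ through the lower right entry on $K_0(\n p^r)$. A form has this character if $K_r$ acts on it accordingly.

Let $C_0(f)$ be the restriction of $c_0(f,\cdot)$ to $\GL_2(\A^p)$. For a form with a character, it records the constant terms at the cusps unramified at $p$. By \cite[Theorem 3]{DK1}, an ordinary form is cuspidal if and only if these constant terms vanish.

\subsection{Cusps}
Let $R$ be an $\O$-flat quotient of $\Lambda$. Let $\bC(R)$ be the module of functions $\phi:\GL_2(\A^p)\to R$ with
$$\phi(\bn(x)\ba(\alpha)gk)=|\alpha|\kappa(k)\phi(g)$$
for $x\in\A^p$, $k\in K^p$ and totally positive $\alpha\in F^\times$ prime to $p$. We call the corresponding double cosets \emph{cusps}, and put $\bC=\bC(\Lambda)$. For $y\in\A^{p,\times}$ set $([y]\phi)(g)=|y|^{-1}\phi(\ba(y)g)$. The usual coset decompositions give, for $\q$ prime to the level,
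\begin{equation}\label{heckeC}
C_0\circ T(\q)=([\varpi_\q]+\kappa(\q)N\q[\varpi_\q]^{-1})\circ C_0,\qquad C_0\circ U(p)=[p]^{-1}\circ C_0.
\end{equation}
In the second formula $p$ is viewed in $\A^{p,\times}$.

For $\fb\mid\n$, let $g_\fb$ have the component $\sm10c1$, with $c=\varpi_v^{v(\n/\fb)}$, at each $v\mid\n$. Let $\Sigma(\fb)$ be the set of primes dividing $\fb\ff(\chi)$. Let $\bC_\fb\subset\bC$ consist of the functions that are right invariant under $\GL_2(\O_v)$ for $v\notin\Sigma(\fb)$ and are supported on $B(F_v)g_\fb K_0(\n)_v$ for $v\in\Sigma(\fb)$.

\begin{lemma}\label{cusps}
The operators $[y]$ make $\bC$ an $\cR$-module. We have $\bC=\bigoplus_{\fb\mid\n}\bC_\fb$ and $\bC_\fb\cong\cR_\fb$. The module $\bC$ has a $\Lambda$-basis of functions that take unit values on one cusp and vanish elsewhere, and $\bC(R)=\bC\otimes R$.
\end{lemma}

\begin{proof}
The $g_\fb$ represent $B(\A^p)\backslash\GL_2(\A^p)/K^p$. A function $\phi$ supported on the double coset of $g_\fb$ is determined by $\varphi(y)=([y]\phi)(g_\fb)$. At $v\mid\n$ we have
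$$g_\fb^{-1}\begin{pmatrix}y&x\\0&1\end{pmatrix}g_\fb=\begin{pmatrix}y+cx&x\\c(1-cx-y)&1-cx\end{pmatrix}.$$
This lies in $K^p$ exactly when $x$ is integral and $y$ and $1-cx$ are units congruent modulo $\fb$. So the only conditions on $\varphi$ are that it factor through the narrow ray class group modulo $\fb$, and that it transform by $\chi$ under the units congruent to $1$ modulo $\n/\fb$.

If these conditions are incompatible, then $\varphi=0$ and $X_\fb$ is empty. Otherwise the functions $\varphi$ form the module induced from a character of a subgroup of $G$, and $X_\fb$ is the set of extensions of this character to $G$. This module is isomorphic to $\cR_\fb\otimes R$ and has a basis of the stated kind.

The same computation at the $\Sigma(\fb)$-part of $\n$ shows that restriction to the double coset of $g_\fb$ maps $\bC_\fb$ isomorphically onto this module. Functions in $\bC_\fb$ vanish on the double coset of $g_{\fb'}$ unless $\fb\mid\fb'$. The decomposition follows by triangularity.
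\end{proof}

Since $[p]$ has finite order, \eqref{heckeC} shows that $C_0\circ e=C_0$ for the ordinary projector $e=\lim U(p)^{j!}$.

\subsection{The $q$-expansion principle}\label{s23}
Let $r\ge2$, $N=N(\n)p^r$ and $y\in\A^{p,\times}$. Let $\Gamma_y(N)$ be the group of $\gamma\in\SL_2(F)$ such that $\ba(y)^{-1}\gamma\ba(y)$ is integral and congruent to $\sm1*01$ modulo $N$. Then $\Gamma_y(N)\backslash\mathbf H^d$ is the complex fibre of the moduli space of polarized Hilbert--Blumenthal abelian varieties with $\mu_N$-structure. This space is smooth over $\Z$ with geometrically irreducible fibres. Fourier expansions are the values of forms on Tate objects, and the $q$-expansion principle holds over every $\Z_{(p)}$-algebra. See \cite[\S\S4--5]{DR} and \cite[\S1]{Ka}.

Let $M_r$ be the $\O$-module of weight two forms of level $K_1(\n p^r)$ with Fourier coefficients in $\O$. It is a lattice in the space of all such forms, and $M_r[1/p]$ is stable under the Hecke operators and the centre \cite[\S2]{Shim}. The argument for the next lemma is that of Deligne and Ribet.

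\begin{lemma}\label{qexp}
Let $g\in\GL_2(\A^p)$ and $s\in\SL_2(\A^p)$. If $f\in M_r$, then $c_0(f,g)\in\O$. If $f\in M_r[1/p]$ has its nonconstant Fourier coefficients in $\O$, then $c_0(f,sg)-c_0(f,g)\in\O$.
\end{lemma}

\begin{proof}
Every element of $\GL_2(\A^p)$ has the form $s\ba(y)$. By strong approximation, $f_{s\ba(y)}=\gamma^*f_{\ba(y)}$ for some $\gamma\in\SL_2(F)$ congruent to $1$ modulo $p^r$. Its expansion is the value of $f_{\ba(y)}$ on a Tate object over $\Z_{(p)}[\mu_{N\n}]((q))$ with the canonical differential and the canonical $\mu_{p^r}$-structure. The first assertion thus follows from the $q$-expansion principle.

For the second, increase $r$ until $p^rf\in M_r$. Modulo $p^r$, the $\mu_{p^r}$-structure trivializes the sheaf of weight two forms, by a section $H$ with value $1$ on all these Tate objects. The $q$-expansion principle gives $p^rf_{\ba(y)}\equiv p^rc_0(f,\ba(y))H$ modulo $p^r$. Now evaluate at the Tate object belonging to $s\ba(y)$.
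\end{proof}

\section{Eisenstein series}\label{s3}
In this section only, $\kappa$ and $\eta$ denote characters with values in a field, and $\theta=\kappa\eta^{-2}$.

\subsection{Non-archimedean sections}
Let $v\nmid p$ and $q=q_v$. Let $\kappa$ and $\eta$ be smooth characters of $F_v^\times$ with values in an algebraically closed field of characteristic $0$ or $p$. Let $I_v$ be the space of locally constant functions on $\GL_2(F_v)$ with $\phi(z\bn(x)\ba(y)g)=\kappa(z)|y|\eta(y)\phi(g)$ for central $z$. Such a function is determined by $h_\phi(x)=\phi(w\bn(x))$. Since $w\bn(x)=\sm{1/x}{-1}0x\sm10{1/x}1$, we have
\begin{equation}\label{tail}
h_\phi(x)=|x|^{-2}\theta(x)\phi(1)\qquad\text{for large }|x|.
\end{equation}
Let $c_v$ be the least positive integer such that $\theta$ is trivial on $1+\varpi_v^{c_v}\O_v$. The Gauss sum
$$\tau_v=\int_{v(x)=-c_v}|x|^{-2}\theta(x)\be(x)\,dx$$
is nonzero in both characteristics; it is essentially Deligne's constant $\varepsilon_0$. For $y\in F_v^\times$ define
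$$J_v\phi(y)=\tau_v^{-1}|y|^{-1}\kappa\eta^{-1}(y)\int_{F_v}h_\phi(x)\be(xy)\,dx.$$
The integral is taken over a large ball, and by \eqref{tail} it does not depend on the ball. The function $J_v\phi$ depends on $\phi$ according to the two rules \eqref{whit}.

\begin{lemma}\label{local}
Let $\phi\in I_v$.
\begin{enumerate}
\item If $\phi(1)=0$, then $J_v\phi(y)$ is a constant multiple of $|y|^{-1}\kappa\eta^{-1}(y)$ for $y$ near $0$.
\item If $J_v\phi=0$ and $\phi\ne0$, then $\phi(1)\neq0$ and $\theta=|\cdot|^2$.
\item Suppose that $\kappa$ and $\eta$ are complex characters of finite order, and put $\theta(v)=0$ if $\theta$ is ramified. Then for some constant $c$ and all $y$ near $0$,
$$J_v\phi(y)=\frac{1-\theta(v)q^2}{1-\theta(v)q}\,\phi(1)\eta(y)+c\,|y|^{-1}\kappa\eta^{-1}(y).$$
\end{enumerate}
\end{lemma}

\begin{proof}
If $\phi(1)=0$, then $h_\phi$ has compact support, so its Fourier transform is constant near $0$. This gives (1).

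For (2), let $x_0\in F_v$. By \eqref{tail}, $h_\phi(x+x_0)-h_\phi(x)$ has compact support. Its Fourier transform vanishes on $F_v^\times$, hence everywhere. So $h_\phi$ is a nonzero constant, and \eqref{tail} gives the claim.

For (3), we may change $h_\phi$ by a function of compact support. It therefore suffices to compute
$$\int_{|x|>1}|x|^{-2}\theta(x)\be(xy)\,dx=|y|\theta(y)^{-1}\int_{|x|>|y|}|x|^{-2}\theta(x)\be(x)\,dx.$$
If $\theta$ is ramified, the last integral is $\tau_v$. Otherwise put $\lambda=\theta(v)q$. Then $\tau_v=-1/(q\lambda)$, and the integral is
$$\tau_v+(1-q^{-1})\frac{1-\lambda^{v(y)}}{1-\lambda}=\tau_v\frac{1-q\lambda}{1-\lambda}-\frac{1-q^{-1}}{1-\lambda}\,|y|^{-1}\theta(y).\qedhere$$
\end{proof}

If $\kappa$ and $\eta$ are unramified, let $\phi_v^\circ\in I_v$ be the spherical function with $\phi^\circ_v(1)=1$. For $v(y)=j\ge0$ put
$$\sigma_v(y)=\sum_{i=0}^j\eta(v)^{j-i}\bigl(q\,\kappa\eta^{-1}(v)\bigr)^i.$$
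For $v\mid p$ put instead $\sigma_v(y)=\eta(v)^j$. In both cases $\sigma_v(y)=0$ if $v(y)<0$.

\subsection{Fourier coefficients from constant terms}
Now let $\kappa$ and $\eta$ be complex ray class characters, with $\kappa$ totally even and $\eta$ unramified at $p$. Let $\Sigma$ be a finite set of primes not dividing $p$, such that both characters are unramified outside $\Sigma$ and $p$. Assume that $\theta\ne1$ and that $\theta|_{F_v^\times}\ne1$ for $v\in\Sigma$. We view $\bigotimes_{v\in\Sigma}I_v$ as a space of functions on $\GL_2(\A^p)$ by using $\phi_v^\circ$ at the other places.

\begin{prop}\label{global}
There is a $\GL_2(F_\Sigma)$-equivariant map $\phi\mapsto f$ from $\bigotimes_{v\in\Sigma}I_v$ to ordinary Eisenstein series of weight two and central character $\kappa$, of level $K_1(p^r)$ outside $\Sigma$ for some $r$, such that for $\phi=\bigotimes\phi_v$
\begin{align*}
C_0(f)&=2^{-d}L^{(p)}(-1,\theta)\prod_{v\in\Sigma}(1-\theta(v)q_v^2)\cdot\phi,\\
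C(y,f)&=\eta(\delta)^{-1}\prod_{v\in\Sigma}J_v\phi_v(y_v)\prod_{v\notin\Sigma}\sigma_v(y_v).
\end{align*}
\end{prop}

\begin{proof}
By \cite[Proposition 3.4]{Shim} (see also \cite[\S4]{DK1}) there is an Eisenstein series whose $\m$-th coefficient is $\sum\theta(\mathfrak r)N\mathfrak r$, summed over the $\mathfrak r\mid\m$ prime to $\Sigma p$, and whose constant terms are $2^{-d}L^{(\Sigma p)}(-1,\theta)\ne0$. Let $f^0$ be its twist by $\eta\circ\det$. Then $c_0(f^0,1)=2^{-d}L^{(\Sigma p)}(-1,\theta)$, and for integral $y$
$$C(y,f^0)=\eta(\delta)^{-1}\prod_{v\in\Sigma}\eta(y_v)\prod_{v\notin\Sigma}\sigma_v(y_v).$$
Our assumption makes the principal series $I_v$ irreducible for $v\in\Sigma$, so $f^0$ generates an irreducible representation $V$ of $\GL_2(F_\Sigma)$. By \eqref{heckeC} and the Hecke eigenvalues of $f^0$, the operators $[y]$ act on $C_0(V)$ through $\eta$. Hence $C_0$ is a nonzero map $V\to\bigotimes I_v$, and so an isomorphism.

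By \eqref{whit} and the uniqueness of Whittaker functionals \cite[\S4.4]{Bu}, there is a constant $\lambda$ such that $C(y,f)=\lambda\,(\bigotimes J_v)(C_0f)(y)$ for all $f\in V$ and $y\in F_\Sigma^\times$. Take $f=f^0$, let $y$ be near $0$, and compare the coefficients of $\prod\eta(y_v)$. Lemma~\ref{local}(3) gives
$$\eta(\delta)^{-1}=\lambda\,2^{-d}L^{(\Sigma p)}(-1,\theta)\prod_{v\in\Sigma}\frac{1-\theta(v)q_v^2}{1-\theta(v)q_v}=\lambda\,2^{-d}L^{(p)}(-1,\theta)\prod_{v\in\Sigma}(1-\theta(v)q_v^2).$$
This proves the formulas for $y\in F_\Sigma^\times$. They follow for all $y$, since every $f\in V$ has the same Hecke eigenvalues as $f^0$ outside $\Sigma$.
\end{proof}

\section{$\Lambda$-adic modular forms}\label{s4}

\subsection{$\Lambda$-adic forms and their constant terms}\label{s41}
An element of $\bM$ is a system of Fourier coefficients in $\Lambda$ whose value at $\gamma_0=\rho(\gamma_0)$ is, for almost all $\rho$ of type W, an ordinary form of weight two, tame level $\n$ and character $\chi\rho$. The submodule $\bS$ is defined in the same way with cusp forms.

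We recall three facts from Hida theory; see \cite[\S3]{Hi} and \cite[\S1]{Wi} for cusp forms, the Eisenstein series being explicit. The module $\bM$ is finitely generated. It is unchanged if one imposes the corresponding condition in all weights $k\ge2$, as in \cite{Shih}. Every ordinary form of weight $k\geq 2$, tame level $\n$ and character $\chi\omega^{2-k}\rho$ is a linear combination of values of elements of $\bM$ at $\gamma_0=\rho(\gamma_0)u^{k-2}$.

An element of $\bM\otimes Q$ with all its Fourier coefficients in $\Lambda$ lies in $\bM$. Hence $\bM$ and $\bS$ are reflexive, and therefore free.

\begin{lemma}\label{const}
The constant term maps interpolate to a map $C_0:\bM\to\bC$ with kernel $\bS$. For $g\in\GL_2(\A^p)$ and $s\in\SL_2(\A^p)$ there is $t\in\cH$ such that
$$C_0(\cF)(sg)-C_0(\cF)(g)=C(1,t\cF)\qquad\text{for all }\cF\in\bM.$$
\end{lemma}

\begin{proof}
Fix a large $j_0$ and put $R_j=\Lambda/\bigl((\gamma_0^{p^j}-1)/(\gamma_0^{p^{j_0}}-1)\bigr)$, so that $\Lambda=\varprojlim R_j$. Every $\cF\in\bM$ reduces to an element of $M_r\otimes R_j$ with character $\kappa$, for some $r=r(j)$. By Lemma~\ref{qexp} its constant term lies in $\bC(R_j)$. The limit over $j$ defines $C_0$, and its kernel is $\bS$ by \cite[Theorem 3]{DK1}.

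Lemma~\ref{qexp} also says that the functional $c_0(\cdot,sg)-c_0(\cdot,g)$ on $M_r$ is an $\O$-linear combination of the $C(\m,\cdot)$. So the desired identity holds in $R_j$ for some $t_j\in\cH$. Let $t$ be a limit point of the $t_j$.
\end{proof}

\subsection{$\Lambda$-adic Eisenstein series}
Let $\Theta$ be the automorphism of $\bC\otimes Q$ that acts on $\bC_\fb\otimes Q$ as $\Theta_\fb$. Fix $\fb$ and put $\Sigma=\Sigma(\fb)$. Replace $\eta$ by the tautological character $[\cdot]:\A^\times\to\cR_\fb^\times$ in the definitions of $\sigma_v$ and $\tau_v$. The group $1+\varpi_v\O_v$ has order prime to $p$, so $c_v$ is constant on each local factor of $\cR_\fb$. Thus $\tau_v$ is an element of $\cR_\fb$ for $v\in\Sigma$. It is a unit, being nonzero modulo every maximal ideal. Put
$$r(y)=[\delta]^{-1}\prod_{v\in\Sigma}\tau_v^{-1}|y_v|^{-1}\kappa(y_v)[y_v]^{-1}\prod_{v\notin\Sigma}\sigma_v(y_v)\in\cR_\fb.$$

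\begin{prop}\label{family}
There is an isomorphism $\cE:\bC\otimes Q\to\bE\otimes Q$ with $C_0\circ\cE=\Theta$. For $\phi\in\bC_\fb$ we have
\begin{equation}\label{coeff}
C(y,\cE(\phi))=\int_{F_\Sigma}(r(y)\phi)(w\bn(x))\,\be(xy)\,dx\in\Lambda,
\end{equation}
where $w\bn(x)$ is taken in $\GL_2(F_\Sigma)$.
\end{prop}

\begin{proof}
The function $(r(y)\phi)(w\bn(x))$ is invariant under translation of $x_v$ by $\O_v$ and under multiplication of $x_v$ by $1+\n\O_v$. Hence the integral vanishes unless $y$ is integral, and only the $x$ with $x_vy_v\in\n^{-1}\O_v$ contribute. It is then a finite sum that involves only $N\n$-th roots of unity, so it lies in $\Lambda$.

Decompose $\phi$ according to the characters $\eta\in X_\fb$. Proposition~\ref{global} applies to $\chi\rho$ and $\eta$ for almost all $\rho$. It shows that \eqref{coeff} and $\Theta\phi$ specialize to the coefficients and the constant term of an Eisenstein series of level $\n p^r$ and character $\chi\rho$. This defines $\cE$. It is an isomorphism because $\Theta$ is bijective and $C_0$ is injective on $\bE\otimes Q$.
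\end{proof}

\begin{lemma}\label{key}
Let $P$ be a height one prime of $\Lambda$, and let $k$ be an algebraic closure of its residue field. If $\phi\in\bC\otimes k$ is a nonzero eigenvector for $G$, then $C(y,\cE(\phi))\ne0$ in $k$ for some $y$.
\end{lemma}

\begin{proof}
Let $\eta:G\to k^\times$ be the character of $\phi$. Then $\phi\in\bigotimes_{v\mid\n}I_v'$, where $I_v'\subset I_v$ is the subspace on which $K_0(\n)_v$ acts by $\kappa$. If some element of $I_v'$ is nonzero at $1$, then $\eta$ is unramified at $v$.

We define a map $j_v$ from $I_v'$ to functions on $F_v^\times$. If $\chi$ and $\eta$ are both unramified at $v$, put
$$j_v(\phi_v)=\phi_v(1)\sigma_v+J_v\bigl(\phi_v-\phi_v(1)\phi_v^\circ\bigr).$$
Otherwise put $j_v=J_v$. At a prime $v\mid\n$ not dividing $\ff(\chi)$, the elements of $\bC_\fb$ are spherical if $v\nmid\fb$ and vanish on $B(F_v)$ if $v\mid\fb$. So \eqref{coeff}, summed over the components of $\phi$, shows that
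$$C(\cdot,\cE(\phi))=\eta(\delta)^{-1}\Bigl(\bigotimes j_v\Bigr)(\phi)\quad\text{on }\prod_{v\mid\n}F_v^\times.$$
It suffices to prove that each $j_v$ is injective. Suppose that $j_v(\phi_v)=0$.

Assume that $\chi$ and $\eta$ are unramified at $v$. For integral $y$ we have
$$\sigma_v(\varpi_vy)-q_v\kappa\eta^{-1}(v)\sigma_v(y)=\eta(\varpi_vy)\ne0.$$
By Lemma~\ref{local}(1), the same difference operator kills the second term of $j_v(\phi_v)$ near $0$. Hence $\phi_v(1)=0$, and then $\phi_v=0$ by Lemma~\ref{local}(2).

In the other case, suppose that $\phi_v\ne0$. By Lemma~\ref{local}(2), $\phi_v(1)\ne0$ and $\kappa\eta^{-2}=|\cdot|^2$ on $F_v^\times$. Then $\eta$ is unramified at $v$, so $\chi$ is ramified there. In characteristic $0$ this contradicts the equality on $\O_v^\times$. If $P=(\varpi)$, the equality fails at $\varpi_v$. Indeed, $v$ does not split completely in $F^{\rm cyc}$, so $\kappa(\varpi_v)$ is not a root of unity in $k$.
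\end{proof}

Let $\tC\supset\bC$ be the module of $\phi\in\bC\otimes Q$ such that all nonconstant coefficients of $\cE(\phi)$ lie in $\Lambda$. It is the intersection of its localizations at the height one primes, so the next result determines it. For each of the $m(\eta)$ ideals $\fd$ with $\fd\ff(\eta)\ff(\chi\eta^{-1})\mid\n$, let $\cE_\eta|\fd\in\bE\otimes Q$ be the oldform with coefficients $C(\m/\fd,\cE_\eta)$.

\begin{prop}\label{lattice}
Let $P$ be a height one prime of $\Lambda$. Then $\tC_P/\bC_P$ is killed by $P$. It has a basis consisting of the elements
$$\cE^{-1}\bigl((\cE_\eta|\fd-\cE_{\eta'}|\fd)/P_{\eta,\eta'}\bigr),$$
where $\{\eta,\eta'\}$ runs over the exceptional pairs with $P=(P_{\eta,\eta'})$ and $\fd$ is as above.
\end{prop}

\begin{proof}
For $g$ in the absolute Galois group of $F$, put $\sigma(g)=[g]+\kappa\epsilon(g)[g]^{-1}\in\cR$. Let $\cT\subset\cR$ be the $\Lambda$-algebra generated by the $\sigma(\mathrm{Frob}_\q)$ for $\q\nmid\n p$ and the $[\p]$ for $\p\mid p$. These elements correspond under $\cE$ to $T(\q)$ and $U(\p)$, so $\cT$ preserves $\tC$. By Chebotarev's theorem $\cT$ contains every $\sigma(g)$.

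Choose $\iota$ in an inertia group above $p$ that acts nontrivially on $F^{\rm cyc}$. The element $D=1-\kappa\epsilon(\iota)$ has the form $1-\zeta(u\gamma_0)^a$, with $\zeta$ a root of unity and $0\ne a\in\Z_p$. So it is squarefree and prime to $\varpi$. Since $[\iota]=1$, we have
$$\sigma(g\iota)-\kappa\epsilon(\iota)\sigma(g)=D[g].$$
Therefore $D\cR\subset\cT$.

If $D\notin P$, then $\tC_P$ is an $\cR$-module. Were it larger than $\bC_P$, the $P$-torsion of $\tC_P/\bC_P$ would contain an eigenvector for $G$, contrary to Lemma~\ref{key}. Such a prime is not of the form $(P_{\eta,\eta'})$, because $\kappa\epsilon\equiv\eta\eta'$ modulo $P_{\eta,\eta'}$.

Now let $D\in P$. Then $p\notin P$, so $\cR_P$ contains the idempotents $e_\eta$. Lemma~\ref{key} gives
\begin{equation}\label{sat}
\tC_P\cap e_\eta(\bC\otimes Q)=e_\eta\bC_P.
\end{equation}
Since $De_\eta\in\cT_P$, it follows that $P\tC_P=D\tC_P\subset\bC_P$. The module $e_\eta\bC_P$ has rank $m(\eta)$ by Lemma~\ref{cusps}. For fixed $\eta$, the nonconstant parts of the $\cE_\eta|\fd$ are integral and linearly independent modulo $P$. By \eqref{sat}, these series form a basis of $\cE(e_\eta\bC_P)$. Thus $\tC_P/\bC_P$ is identified with the space of linear relations modulo $P$ among the nonconstant parts of all the $\cE_\eta|\fd$.

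This space decomposes according to the eigenvalues of $\cT$. By the independence of characters, $\eta\ne\eta'$ give the same eigenvalues modulo $P$ if and only if $\eta\eta'\equiv\kappa\epsilon$ and $\eta(\p)=\eta'(\p)$ for all $\p\mid p$. This says that the pair is exceptional and that $P=(P_{\eta,\eta'})$. In particular $\eta'$ is determined by $\eta$ and $P$. For such a pair, the coefficients of $\cE_\eta$ and $\cE_{\eta'}$ modulo $P$ are given by the Euler products $L(s,\eta)L^{(p)}(s,\eta')$ and $L(s,\eta')L^{(p)}(s,\eta)$, which agree factor by factor. So the relations are exactly those spanned by $\cE_\eta|\fd\equiv\cE_{\eta'}|\fd$.
\end{proof}

\section{Hilbert modular varieties and the constant term map}\label{s5}

\subsection{The Hodge--Tate map}
Let $\Gamma\subset\GL_2(F)^+/F^\times$ be a torsion-free congruence subgroup, and put $Y=\Gamma\backslash\mathbf H^d$. If $\ft\subset F$ is the lattice of translations in $\Gamma$, then a horizontal plane in $\mathbf H^d$ gives a torus $(F\otimes\mathbb R)/\ft$ in $Y$. The integral of a weight two form over this torus is its constant term at $\infty$ times the index $[\O_F:\ft]$.

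\begin{prop}\label{HT}
There is a $\Z_p$-linear map $\HT$ from $H^d(Y,\Z_p)$ to the weight two forms for $\Gamma$, compatible with shrinking $\Gamma$ and with the action of $\GL_2(F)^+$, that has the following properties.
\begin{enumerate}
\item The class $c$ and the form $\HT(c)$ have the same integral over the torus at each cusp.
\item If $\Gamma=\Gamma_y(N)$, then the expansion of $\HT(c)$ at $\infty$ has coefficients in $\O_{\C_p}$.
\end{enumerate}
\end{prop}

\begin{proof}
View $Y$ as a variety over $\C_p$, and trivialize $\Z_p(1)$ by the roots of unity $e^{2\pi i/p^j}$. For a smooth rigid space over $\C_p$, the projection $\nu$ from the pro-\'etale site to the \'etale site satisfies $R^d\nu_*\widehat\O\cong\Omega^d$. This isomorphism is functorial and sends a cup product $(t_1)\cup\dots\cup(t_d)$ of Kummer classes to $d\log t_1\wedge\dots\wedge d\log t_d$ \cite[Proposition 3.23, Lemma 3.24]{Sc2}. Let $\HT$ be $(2\pi i)^{-d}$ times the composite
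$$H^d(Y,\Z_p)\to H^d(Y^{\rm an}_{\text{pro\'et}},\widehat\O)\to H^0(Y^{\rm an},\Omega^d).$$

Let $\mathbb T=\mathrm{Sp}\,\C_p\langle t_1^{\pm1},\dots,t_d^{\pm1}\rangle$. The group $H^d(\mathbb T,\widehat\O^+)$ is almost isomorphic to $H^d(\Z_p^d,\O_{\C_p}\langle t_i^{\pm1/p^\infty}\rangle)$. The latter is the sum of $\O_{\C_p}\langle t_i^{\pm1}\rangle\cdot(t_1)\cup\dots\cup(t_d)$ and a module killed by $p$ \cite[Lemmas 4.10, 5.5, 5.6]{Sc1}. So for every morphism $\iota:\mathbb T\to Y^{\rm an}$ we have
\begin{equation}\label{bound}
\iota^*\HT(c)=\varphi\cdot(2\pi i)^{-d}d\log t_1\wedge\dots\wedge d\log t_d,\qquad\varphi\in\O_{\C_p}\langle t_i^{\pm1}\rangle.
\end{equation}
For the same reason, if $\iota^*c\equiv a\cdot(t_1)\cup\dots\cup(t_d)$ modulo $p^j$ with $a\in\Z_p$, then $\varphi\equiv a$ modulo $p^j$.

To prove that $\HT(c)$ is a modular form satisfying (1), we may shrink $\Gamma$. Choose a smooth projective toroidal compactification whose boundary has simple normal crossings. At a boundary point, take coordinates $t_i$ such that the boundary lies in $t_1\cdots t_d=0$. On a small punctured polydisc write
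$$\HT(c)=\sum_{n\in\Z^d}a_nt^n\cdot(2\pi i)^{-d}d\log t_1\wedge\dots\wedge d\log t_d.$$
By \eqref{bound}, $|a_nt^n|\le1$ for all small $|t_1|,\dots,|t_d|$. So $a_n=0$ if some $n_i<0$. Thus $\HT(c)$ has logarithmic poles. By GAGA it is algebraic, and hence a form of weight two.

The torus at a cusp is homologous to the small torus around a zero-dimensional boundary stratum over that cusp. Let $a$ be the integral of $c$ over it. By purity, $c\equiv a\cdot(t_1)\cup\dots\cup(t_d)$ modulo $p^j$ on the complement of the boundary in an \'etale neighbourhood of this point. Small polydiscs lift to this neighbourhood, so $a_0\equiv a$ modulo $p^j$ for every $j$. As $a_0$ is the integral of $\HT(c)$, this proves (1).

For (2), choose a totally positive $\Z$-basis of the lattice $y\O_F$ of translations, and let $q_1,\dots,q_d$ be the dual exponential coordinates. The Tate object at $\infty$ is defined over $\Z_{(p)}[[q_1,\dots,q_d]][1/q_1\cdots q_d]$ \cite[\S1.1]{Ka}. For $\lambda\in\C_p$ with $0<|\lambda|<1$, the substitution $q_i=\lambda t_i$ gives a morphism $\mathbb T\to Y^{\rm an}$. Write $\sum a_nq^n$ for the expansion of $\HT(c)$. Since $y$ is prime to $p$, \eqref{bound} gives $|a_n\lambda^{n_1+\dots+n_d}|\le1$. Now let $|\lambda|\to1$.
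\end{proof}

\subsection{Modular symbols}

\begin{thm}\label{surj}
The map $C_0:\bM\to\bC$ is surjective.
\end{thm}

\begin{proof}
Let $R=\Lambda/(\gamma_0^{p^j}-1)$. Choose $r\ge2$ such that $\kappa$, with values in $R$, has conductor dividing $\n p^r$. We first show that every element of $\bC(R)$ is the constant term of a form in $M_r\otimes R$ with character $\kappa$. By Lemma~\ref{cusps} it suffices to treat a function with unit values on a single cusp. Represent this cusp by $g=\ba(y)k_0$, with $y\in\A^{p,\times}$ and $k_0\in\GL_2(\widehat\O_F^{\,p})$, and put $\fa=y\O_F$.

Let $\Gamma_\infty$ be the stabilizer of $\infty$ in $(\GL_2(F)^+\cap gK_rg^{-1})/F^\times$. It consists of maps $z\mapsto\alpha z+x$, with $\alpha$ a totally positive unit and $x\in\fa$. Its translations form an ideal $\ft$ with $\fa\n\subset\ft\subset\fa$. As the cusp supports a nonzero element of $\bC$, we have $\kappa(g^{-1}\gamma g)=1$ for $\gamma\in\Gamma_\infty$.

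The group $\Gamma_\infty$ acts on the set $\fa/\ft$, whose order is prime to $p$. Choose $b\in\fa$ whose orbit has order $m$ prime to $p$. Let $\Delta$ be the stabilizer of $b$ in $\Gamma_\infty$, so that $[\Gamma_\infty:\ft\Delta]=m$. Put $\mathcal D=b+i\mathbb R_{>0}^d\subset\mathbf H^d$. By the unit theorem, $\Delta\backslash\mathcal D$ is the product of a compact torus and a line, and its two ends go to the cusps $\infty$ and $b$. For $g'\in\GL_2(\A)$ we therefore obtain a locally finite cycle
$$Z_{g'}=\sum\kappa(k)\,\gamma\mathcal D,$$
where $\gamma$ runs over the elements of $\GL_2(F)^+/F^\times\Delta$ such that $g'=\gamma gk$ with $k\in K_r$. These cycles satisfy $Z_{\gamma g'k}=\kappa(k)\gamma Z_{g'}$.

Each $Z_{g'}$ descends to the quotient of $\mathbf H^d$ by a torsion-free congruence subgroup. When $g'=\ba(y')$ with $y'\in\A^{p,\times}$, we may take the subgroup $\Gamma_{y'}(N)$. Let $f_{g'}$ be the image of its Poincar\'e dual under $\HT$, extended linearly to $R$. By Proposition~\ref{HT}, the family $f=(f_{g'})$ lies in $M_r\otimes_\O R\otimes_\O\O_{\C_p}$ and has character $\kappa$.

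Let $g'\in\GL_2(\A^p)$. By Proposition~\ref{HT}(1), $c_0(f,g')$ is found by intersecting $Z_{g'}$ with a horizontal torus of large height. Only the $\gamma\mathcal D$ with an end at $\infty$ contribute. Each $\gamma$ that occurs lies in $F_p^\times K_0(p^r)$ at $p$, and $b$ is $p$-integral, so $\gamma b\ne\infty$. If $\gamma\infty=\infty$, then $g'$ lies in the cusp of $g$. So $C_0(f)$ is supported on that cusp. For $g'=g$, the contributing $\gamma$ are those in $\Gamma_\infty/\Delta$. They give $m$ points on $(F\otimes\mathbb R)/\ft$, all with the same sign. Hence $c_0(f,g)=\pm m/N\ft$, which is a unit.

This proves surjectivity at finite level after tensoring with $\O_{\C_p}$. By faithful flatness it holds over $\O$. Since $C_0\circ e=C_0$, the form can be taken to be ordinary.

Now fix $\phi\in\bC$. For each $j$, consider the ordinary forms in $M_r\otimes R$ with character $\kappa$ whose constant term is the image of $\phi$. They form a nonempty compact set. This set does not change when $r$ increases, because $U(p)$ lowers the level. So these sets form an inverse system as $j$ varies. Any element of the inverse limit is a form $\cF\in\bM$ with $C_0(\cF)=\phi$.
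\end{proof}

\section{Main results}\label{s6}
By \cite{DR}, $\cL(\eta)$ lies in $\Lambda[1/p]$ unless $\xi=\chi\eta^{-2}\omega^2$ is of type W. In that case it has at most a simple pole, at the zero of $\xi(\gamma_0)u^2\gamma_0-1$. By \cite{Co}, the pole occurs if and only if Leopoldt's conjecture holds for $(F,p)$.

For $y\in\A^{p,\times}$ put $\Xi(y)=\kappa(y)|y|^{-2}[y]^{-2}\in\cR$. It acts on $\bC$ by
\begin{equation}\label{Xi}
(\Xi(y)\phi)(g)=\phi\left(\sm{1/y}00yg\right).
\end{equation}
For $\q\nmid\n p$, the element $\Xi(\varpi_\q)-1$ is a unit in $\cR_{(\varpi)}$, since its value at each $\eta$ is prime to $\varpi$.

\subsection{Proof of the main results: modular forms}

\begin{proof}[Proof of Theorem~\ref{main}]
The first assertion follows from Lemma~\ref{cusps}, Section~\ref{s41} and Theorem~\ref{surj}. The series $\cE(\phi)$ lies in $\bM$ if and only if $\phi\in\tC$ and $\Theta\phi\in\bC$. Hence
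\begin{equation}\label{exact}
\cC=\bC/(\bC\cap\Theta\tC),\qquad\text{and we put}\qquad\cW=(\bC\cap\Theta\tC)/(\bC\cap\Theta\bC).
\end{equation}
By Lemma~\ref{cusps}, $\bC/(\bC\cap\Theta\bC)$ is the middle term in the theorem. This gives the exact sequence. It is equivariant because the Hecke operators away from $\n$ act on $\bC$ through the stated elements of $\cR$.

The map $\Theta^{-1}$ embeds $\cW$ in $\tC/\bC$. By Proposition~\ref{lattice}, this is a submodule of $D^{-1}\bC/\bC$, where $D$ is the product of the $P_{\eta,\eta'}$. So $\cW$ is free of finite rank over $\O$.

Let $P=(P_{\eta,\eta'})$. No $\Theta_\fb$ has a pole at $P$. The value of $\cL(\eta)$ at $P$ is $2^{-d}L^{(p)}(0,\eta'\eta^{-1})$, which vanishes because $\eta'\eta^{-1}(\p)=1$. The same holds for $\cL(\eta')$, and for every other exceptional pair belonging to $P$. Proposition~\ref{lattice} now gives $\Theta\tC_P\subset\bC_P$. Thus $\cW_P\cong\tC_P/\bC_P$, and the same proposition gives the structure of $\cW[1/p]$.
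\end{proof}

\begin{proof}[Proof of Corollary~\ref{char}]
We must show that $\cR_\fb/(\cR_\fb\cap\Theta_\fb\cR_\fb)$ has characteristic ideal generated by $\prod_\eta A_\fb(\eta)$. At a height one prime not containing $p$, the ring $\cR_\fb$ splits according to the characters $\eta$, and the claim is clear.

For $\phi\in\bC$, the series $\cE(\phi)$ has integral nonconstant coefficients. So Lemma~\ref{const} and \eqref{Xi} give $(\Xi(y)-1)\Theta\phi\in\bC$. Hence $\Theta_\fb\in(\cR_\fb)_{(\varpi)}$. The length of our module at $(\varpi)$ is therefore the valuation of the determinant $\prod_\eta\eta(\Theta_\fb)$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{simple}]
Here $e_\eta\in\cR$, and $e_\eta\bC$ is free of rank one. By Lemma~\ref{key}, \eqref{sat} holds at every height one prime, so $\cE(e_\eta\bC)=\Lambda\cE_\eta$. All the characters involved have order prime to $p$. So another character $\eta'$ gives the same eigenvalues of $\cT$ as $\eta$ modulo the maximal ideal only if $\{\eta,\eta'\}$ is exceptional. In case (1), therefore, $\bC_\fM=e_\eta\bC$, and Theorem~\ref{main} gives the result.

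In case (2), $\bC_\fM=e_\eta\bC\oplus e_{\eta'}\bC$. Neither $\cL(\eta)$ nor $\cL(\eta')$ has a pole, because $\omega$ is ramified above $p$. By Proposition~\ref{lattice}, $\bE_\fM$ has the basis $\cE_\eta$, $(\cE_\eta-\cE_{\eta'})/P$. In a suitable basis of $\bC_\fM$, their constant terms are $(A,0)$ and $(A/P,A'/P)$.
\end{proof}

\subsection{Proof of the main results: Hecke algebras}
Let $\bC^\vee=\Hom_\Lambda(\bC,\Lambda)$. Let $\bC_0^\vee$ be the submodule spanned by the functionals $\phi\mapsto\phi(sg)-\phi(g)$ with $s\in\SL_2(\A^p)$. It is stable under $\cR$.

For a $\Lambda$-module $V$, the module $\Hom(\bC^\vee/\bC_0^\vee,V)$ consists of the $\SL_2(\A^p)$-invariant functions in $\bC\otimes V$. Such a function is determined by its restriction to $B(\A^p)$. By the proof of Lemma~\ref{cusps} and by \eqref{Xi}, we obtain an $\cR$-linear injection
\begin{equation}\label{inv}
\Hom(\bC^\vee/\bC_0^\vee,V)\hookrightarrow\{x\in\cR_1\otimes V:\Xi(y)x=x\text{ for all }y\}.
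\end{equation}

For a height one prime $P$, let $\bM'_P\subset\bM\otimes Q$ consist of the forms whose nonconstant coefficients lie in $\Lambda_P$. The next lemma uses a family passing through the constant form, of the kind first constructed without Leopoldt's conjecture by Ventullo \cite{Ve}.

\begin{lemma}\label{wt0}
The length of $\bM_P'/\bM_P$ is the number $n_P$ of $\eta\in X^W$ with $P=(P_\eta)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{const}, $C_0$ embeds $\bM'_P/\bM_P$ in the left side of \eqref{inv} with $V=Q/\Lambda_P$. The right side vanishes if $P=(\varpi)$. For other $P$ it splits according to the $\eta\in X_1$. The elements $\eta(\Xi(y))-1$ generate $P\Lambda_P$ if $\eta\in X^W$ and $P=(P_\eta)$, and they generate $\Lambda_P$ otherwise. So the length is at most $n_P$.

Conversely, let $P=(P_\eta)$. By \cite[Theorem 3]{Sil}, there is a form $H$ of positive weight, level one and trivial character whose $q$-expansions are congruent to $1$ modulo $p$. The ordinary forms $e(H^{j!}\otimes\eta)$ belong to points of $\mathrm{Spec}\,\Lambda$ that tend to $P$. Their nonconstant coefficients tend to $0$, and their constant terms tend to $\eta(y)$.

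By Section~\ref{s41}, these forms satisfy the specialization of every $\Lambda$-linear relation that holds among the Fourier coefficients on $\bM$. Their limit therefore satisfies every such relation modulo $P$. The Fourier coefficients generate the dual of $\bM_P$, so the limit is the reduction of some $\mathcal G_\eta\in\bM_P$. The $n_P$ forms $\mathcal G_\eta/P_\eta$ lie in $\bM_P'$, and their constant terms show that they are independent modulo $\bM_P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hecke}]
Apply \eqref{inv} with $V=\O/\varpi$. It shows that every maximal ideal of $\cR$ in the support of $\bC^\vee/\bC_0^\vee$ comes from some $\eta\in X_1$ with $\eta\circ\Xi\equiv1$. There $T(\q)$ has the eigenvalue $\eta(\q)(1+N\q^{-1})$. Let $\fM$ be a maximal ideal of $\cH$ with none of these systems of eigenvalues. Then some $t_0\in\cH\setminus\fM$ maps $\bC^\vee$ into $\bC_0^\vee$.

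Suppose that $t\in\cH$ maps into the kernel of $\Psi$. Then $\cF\mapsto C(1,t(\cF-\cF_{\rm cusp}))$ is integral on $\bM$ and vanishes on $\bS$. By Theorem~\ref{surj} it defines an element of $\bC^\vee$. By Lemma~\ref{const} there is $t'\in\cH$ with
$$C(1,t'\cF)=C(1,t_0t(\cF-\cF_{\rm cusp}))\qquad\text{for all }\cF\in\bM.$$
A form is determined by its nonconstant coefficients. Replacing $\cF$ by $T(\m)\cF$, we see that $t'$ kills $\bS$ and that $t_0t-t'$ kills $\bE$. So $t_0t=0$ in $h/I$. This proves the assertion on the support of the kernel.

Finally, let $P$ be a height one prime and put $\bE'_P=\cE(\tC_P)$. Over the discrete valuation ring $\Lambda_P$, the pairing $C(1,t\cF)$ identifies $\cH_P$, $h_P$ and $\mathcal I_P$ with the duals of $\bM'_P$, $\bS_P$ and $\bM'_P/\bE'_P$. Therefore
$$(h/I)_P=\Hom\bigl(\bM'_P/(\bS_P\oplus\bE'_P),\,Q/\Lambda_P\bigr),$$
and $\Psi_P$ is restriction to the submodule $\cC_P$. So $\Psi_P$ is surjective, and the cokernel of $\Psi$ is finite.

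The kernel of $\Psi_P$ has the length of $\bM'_P/(\bM_P+\bE'_P)$. By Lemma~\ref{wt0}, this length is zero unless $P=(P_\eta)$ for some $\eta\in X^W$. Let $P$ be of this form. If Leopoldt's conjecture holds, the $n_P$ corresponding series $\cE_\eta\in\bE'_P$ have poles in their constant terms, so they span $\bM'_P/\bM_P$ and the length is zero. If it fails, then $\Theta$ has no pole at $P$ and $\tC_P=\bC_P$. Hence $\bE'_P\subset\bM_P$, and the length is $n_P$. This gives the formula for the characteristic ideal.
\end{proof}

\end{document}
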